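\documentclass[12pt,oneside,reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cp}{\CC_p}
\newcommand{\CK}{\CC_K}
\newcommand{\PCK}{\mathbb{P}^1(\CK)}
\newcommand{\Fat}{{\mathcal F}}
\newcommand{\Dbar}{\overline{D}}
\DeclareMathOperator{\rad}{rad}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmblank}{Theorem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Non-Archimedean Wandering Domains]{A Short Construction of
Non-Archimedean Wandering Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Benedetto's theorem that
$(1-a)z^{p+1}+az^p$ has a wandering domain for a dense set of parameters
$|a|>1$, over any complete algebraically closed non-archimedean field of
residue characteristic $p>0$. The inductive perturbation estimates of
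earlier proofs are replaced by one computation of a logarithmic derivative.
\end{abstract}

\maketitle

The iterates $\phi^n$ of a rational function $\phi$ over a valued field
divide the projective line into two parts. The {\em Fatou set} $\Fat$
consists of the points at which $\{\phi^n\}$ is equicontinuous in the
spherical metric, and the {\em Julia set} consists of the rest. A component
of $\Fat$ is {\em wandering} if its forward images are all distinct.
Sullivan \cite{Sul} proved that complex rational functions have no such
components. Benedetto showed that non-archimedean polynomials can have them,
first over $\Cp$ \cite{BenEx} and then, in \cite{BenW}, in the following
setting.
\begin{tabbing}
\hspace{0.8in} \= \kill
$\CK$ \> an algebraically closed, complete non-archimedean field \\
$|\cdot|$ \> its absolute value, assumed nontrivial \\
$p$ \> its residue characteristic, assumed positive
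\end{tabbing}
Thus $|p|<1$. The field itself may have characteristic $0$ or $p$.

\begin{thmblank}[Benedetto \cite{BenW}]
For every $a_0\in\CK$ with $|a_0|>1$ and every $\eps>0$, there exists
$a\in\CK$ with $|a-a_0|\leq\eps$ for which
$$\phi_a(z)=(1-a)z^{p+1}+az^p$$
has a wandering Fatou component.
\end{thmblank}

Benedetto's idea is to find an orbit that alternates between long visits to
a disk about $0$, where $\phi_a$ contracts small distances, and shorter
visits to a disk about the repelling fixed point $1$. The hard part is to
find a parameter that has such an orbit. In \cite{BenW} this is done with
six auxiliary sequences and two perturbation lemmas, one for each kind of
visit. An induction applies the lemmas alternately, to show at every stage
that a parameter disk of known radius is mapped bijectively onto a disk of
known radius in the dynamical plane. The method has been adapted by
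Fern\'andez \cite{Fer} to perturbations of $\phi_a$, by Esparza-Amador and
Kiwi \cite{EK} to entire maps, and by Nopal-Coello \cite{Nop} to quadratic
rational maps. The closest work to ours is Rivera-Letelier's streamlined
version \cite[Section~4]{Riv}. It assumes $|ap^{p-1}|\leq 1$, and it
retains both perturbation lemmas, along with inequalities linking each visit
to the next. Trucco \cite{Tru} has obtained wandering domains for other
polynomials by a different mechanism.

We keep Benedetto's kind of orbit, but we find the parameter differently.
Asking only for {\em surjective} maps from parameter disks, we obtain nested
disks for any prescribed pattern of visits, with no estimate of their size.
Nested disks in $\CK$ can have empty intersection, so we then show that the
radii tend to $0$. For this it is enough to differentiate along a single
visit to the disk about $0$, because the Schwarz lemma bounds the
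contribution of all earlier visits. No injectivity is needed, and no
estimate is passed from one visit to the next. We also shorten the
dynamical half of the proof by comparing $y$ with $x$ through $|y/x-1|$
rather than $|y-x|$, so that one constant governs the contraction near $0$.

Some further debts should be noted. That the last step of a long visit
dominates the dependence on $a$ is the idea behind \cite[Lemma~4.2]{BenW};
our equation~\eqref{eq:last} is an infinitesimal form of it. The division of
the proof into two independent halves appears in \cite{EK,Fer,Riv}, and
derivatives along orbits are used over $\Cp$ in \cite{EK}. Our parameter
disks are analogous to the parapuzzle pieces of complex dynamics. The only
result we quote without proof is the description of Fatou components at the
end of Section~\ref{sect:disks}.

\section{Disks and Fatou components}
\label{sect:disks}

We write $D_r(b)$ and $\Dbar_r(b)$ for the open and closed disks of radius
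$r>0$ about $b\in\CK$. Disks of both kinds are topologically closed, and each
of their points is a center. Since $|\CK^{\times}|$ is dense in
$(0,\infty)$, the radius $\rad(U)$ of a disk $U$ equals its diameter. The
following lemma is standard; part (a) is the Schwarz lemma.

\begin{lemma}
\label{lem:disk}
Let $f\in\CK[z]$ be non-constant, and let $U$ be an open disk of radius $r$.
Then $f(U)$ is an open disk, say of radius $t$. Moreover:
\begin{itemize}
\item[\rm a.] $|f'(b)|\leq t/r$ and $|f(y)-f(b)|\leq (t/r)|y-b|$ for all
$b,y\in U$.
\item[\rm b.] Every open disk $W\subseteq f(U)$ is the image of an open disk
contained in $U$.
\end{itemize}
\end{lemma}

{\bf Proof.}
Take any $b\in U$, write $f(z)=\sum c_j(z-b)^j$, and set
$t=\max_{j\geq 1}|c_j|r^j$. Clearly $f(U)\subseteq D_t(c_0)$. If
$w\notin f(U)$, then
$$f(z)-w=(c_0-w)\prod_i\Bigl(1-\frac{z-b}{\gamma_i}\Bigr)
\qquad\text{with all } |\gamma_i|\geq r,$$
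and comparing coefficients gives $t\leq|c_0-w|$. Hence $f(U)=D_t(c_0)$, and
(a) follows from the formula for $t$. For (b), choose $b$ with $f(b)\in W$.
As $r$ decreases to $0$, so does $t$, continuously; stop when $t=\rad(W)$.
\qed

\medskip
Components of the Fatou set are understood as in \cite{BenW}. We use the
same description of them as that paper does, taken from
\cite[Theorem~5.4]{BenC}. Let $\phi$ be a polynomial of degree at least two
with nonempty Julia set, and let $x\in\Fat$ have bounded orbit. Then the
component $V$ containing $x$ is a disk, and $\phi^n(V)$ is the component
containing $\phi^n(x)$. Whether $V$ is an open or a closed disk depends on
conventions and will not matter.

\section{The family}
\label{sect:family}

Fix $a_0$ and $\eps$ as in the Theorem, and put
$$\lambda=|a_0|,\qquad \mu=\max\{|p|,\lambda^{-1/p}\},
\qquad\text{so that}\qquad \lambda^{-1}<\mu<1.$$
Let $|a|=\lambda$. The factorizations
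$$\phi_a(z)=z^p\bigl(a+(1-a)z\bigr),\qquad
\phi_a(z)-1=(z-1)(1+z+\cdots+z^p-az^p)$$
show that $\phi_a$ fixes $0$ and $1$, and that
\begin{align}
\label{eq:zero}
|\phi_a(z)|&=\lambda|z|^p &&\text{for } z\in D_1(0),\\
\label{eq:one}
|\phi_a(z)-1|&=\lambda|z-1| &&\text{for } z\in D_1(1).
\end{align}
By \eqref{eq:one}, the fixed point $1$ is repelling, so it lies in the Julia
set. By \eqref{eq:zero},
\begin{equation}
\label{eq:mu}
\text{if } |z|<1 \text{ and } |\phi_a(z)|\leq 1, \text{ then } |z|\leq\mu.
\end{equation}

Let $s=s_0s_1s_2\ldots$ be a sequence of $0$'s and $1$'s. We say that $x$ has
{\em itinerary} $s$ under $\phi_a$ if $\phi_a^n(x)\in D_1(s_n)$ for all
$n\geq 0$. In such sequences, $0^m$ and $1^m$ denote blocks of $m$ equal
symbols.

\section{Iterates of a small disk}
\label{sect:iter}

We first show that an itinerary with enough $0$'s forces a wandering domain.
Fix an integer $k\geq 1$ with $\mu^k\lambda^2\leq 1$.

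\begin{lemma}
\label{lem:wander}
Suppose that $s$ is not eventually periodic, and that each initial segment
of $s$ has at least $k$ times as many $0$'s as $1$'s. If $|a|=\lambda$ and
$x$ has itinerary $s$ under $\phi_a$, then $x$ lies in a wandering Fatou
component of $\phi_a$.
\end{lemma}

{\bf Proof.}
Let $x_n=\phi_a^n(x)$. This orbit visits $D_1(1)$ infinitely often, while
$\phi_a$ maps $\Dbar_{1/\lambda}(0)$ into itself by \eqref{eq:zero}. Hence
$1/\lambda<|x_n|\leq 1$ for all $n$.

Given $y$ in the disk $U=D_{\mu|x|}(x)$, write $\phi_a^n(y)=x_n(1+u_n)$. Then
$|u_0|<\mu$, and substitution in $\phi_a$ gives
$$1+u_{n+1}=(1+u_n)^p(1+q_nu_n),
\qquad\text{where}\qquad q_n=\frac{(1-a)x_n^{p+1}}{x_{n+1}}.$$
We always have $|q_n|\leq\lambda^2$. If $s_n=0$, then $|q_n|=|x_n|\leq\mu$, by
\eqref{eq:zero} and \eqref{eq:mu}. As long as $|u_n|\leq\mu$, the binomial
theorem gives
$$|(1+u_n)^p-1|\leq\max\{|pu_n|,|u_n|^p\}\leq\mu|u_n|,$$
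and therefore
$$|u_{n+1}|\leq
\begin{cases}
\mu|u_n| & \text{if } s_n=0,\\
\lambda^2|u_n| & \text{if } s_n=1.
\end{cases}$$
The product of these factors over any initial segment of $s$ is at most $1$,
so by induction $|u_n|\leq\mu$ for all $n$. Thus every $\phi_a^n(U)$ lies in
$\Dbar_1(0)$, where the spherical metric is the one given by $|\cdot|$. By
Lemma~\ref{lem:disk}.a, the iterates have a common Lipschitz constant on $U$,
and so $x\in\Fat$.

Let $V$ be the component containing $x$. The component $V_n=\phi_a^n(V)$ is a
disk containing $x_n$. It cannot meet both $D_1(0)$ and $D_1(1)$, for it would
then contain the Julia point $1$. Hence $V_n$ determines $s_n$. If $V_i=V_j$
with $i<j$, it would follow that $s_{i+n}=s_{j+n}$ for all $n\geq 0$, contrary
to hypothesis.
\qed

\section{Finding the parameter}
\label{sect:param}

Now let $s$ be any sequence of $0$'s and $1$'s. Choose $c\in\CK$ with
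$0<|c|\leq\min\{\eps,1\}$, and let $\Lambda_0=D_{|c|}(a_0)$. Every
$a\in\Lambda_0$ satisfies $|a|=\lambda$. We let the initial point of the orbit
move with the parameter, and define polynomials $z_n\in\CK[a]$ by
$$z_0(a)=s_0+\frac{a-a_0}{c},\qquad z_{n+1}(a)=\phi_a\bigl(z_n(a)\bigr).$$

\begin{lemma}
\label{lem:nest}
There are open disks $\Lambda_0\supseteq\Lambda_1\supseteq\cdots$ with
$z_n(\Lambda_n)=D_1(s_n)$ for all $n\geq 0$.
\end{lemma}

{\bf Proof.}
The case $n=0$ holds by the choice of $z_0$. Given $\Lambda_n$, pick
$a,b\in\Lambda_n$ with $z_n(a)=s_n$ and $\mu<|z_n(b)-s_n|<1$. By
\eqref{eq:zero} or \eqref{eq:one}, we have $z_{n+1}(a)=s_n$ and
$|z_{n+1}(b)-s_n|>1$. So $z_{n+1}(\Lambda_n)$ is a disk containing
$\Dbar_1(s_n)$, and hence containing $D_1(s_{n+1})$. Lemma~\ref{lem:disk}.b now
provides $\Lambda_{n+1}$.
\qed

\begin{lemma}
\label{lem:shrink}
If $m\geq 1$ and $s_n\ldots s_{n+2m-1}=0^m1^m$, then
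$\rad(\Lambda_{n+2m})\leq\lambda\mu^m$.
\end{lemma}

{\bf Proof.}
Write $\Lambda=\Lambda_{n+2m}$, $\rho=\rad(\Lambda)$, and $N=n+m$. We have
$z_j(\Lambda)\subseteq D_1(s_j)$ for all $j\leq N+m$. Because $0$ is fixed and
$s_N=1$, none of $z_n,\ldots,z_N$ vanishes anywhere on $\Lambda$. Fix
$a\in\Lambda$, and put
$$w_j=\frac{z_j'(a)}{z_j(a)}\qquad\text{for } n\leq j\leq N.$$

The disk $z_n(\Lambda)$ omits $0$, so its radius is at most $|z_n(a)|$. The
disk $z_N(\Lambda)$ has radius at most $\mu^m$, since \eqref{eq:one} gives
$|z_N-1|=\lambda^{-m}|z_{N+m}-1|\leq\mu^m$ on $\Lambda$. As $|z_N(a)|=1$,
Lemma~\ref{lem:disk}.a yields
\begin{equation}
\label{eq:schwarz}
|w_n|\leq 1/\rho\qquad\text{and}\qquad |w_N|\leq\mu^m/\rho.
\end{equation}

For $n\leq j<N$, the logarithmic derivative of $z_{j+1}=z_j^p(a+(1-a)z_j)$
with respect to $a$ is $w_{j+1}=\alpha_jw_j+\beta_j$, where
$$\alpha_j=p+\frac{(1-a)z_j(a)}{a+(1-a)z_j(a)},\qquad
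\beta_j=\frac{1-z_j(a)}{a+(1-a)z_j(a)}.$$
Here $|z_j(a)|\leq\mu$ by \eqref{eq:mu}, so $|\alpha_j|\leq\mu$ and
$|\beta_j|=1/\lambda$. Iterating the recurrence, we find
\begin{equation}
\label{eq:last}
w_N-\alpha_n\cdots\alpha_{N-1}w_n
=\beta_{N-1}+\sum_{j=n}^{N-2}\beta_j\,\alpha_{j+1}\cdots\alpha_{N-1}.
\end{equation}
On the right, $\beta_{N-1}$ strictly dominates every other term, so that side
has absolute value exactly $1/\lambda$. By \eqref{eq:schwarz}, the left side
has absolute value at most $\mu^m/\rho$. Hence $\rho\leq\lambda\mu^m$.
\qed

\section{Proof of the Theorem}

Apply Section~\ref{sect:param} to the sequence
$$s=0^k\,1\;0^{2k}\,1^2\;0^{3k}\,1^3\cdots.$$
It contains $0^m1^m$ for every $m\geq 1$, so the radii of the nested disks
$\Lambda_n$ tend to $0$, by Lemma~\ref{lem:shrink}. Since $\CK$ is complete,
these disks have a common point $a$. Then $|a-a_0|\leq\eps$ and $|a|=\lambda$,
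and by Lemma~\ref{lem:nest} the point $z_0(a)$ has itinerary $s$ under
$\phi_a$. The sequence $s$ is not eventually periodic, and each of its initial
segments has at least $k$ times as many $0$'s as $1$'s. By
Lemma~\ref{lem:wander}, $z_0(a)$ lies in a wandering Fatou component of
$\phi_a$.
\qed

\end{document}
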